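\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}

\numberwithin{equation}{section}

\def\Z{\mathbb Z}
\DeclareMathOperator{\GL}{GL}

\begin{document}

\title[Residual nilpotence of the pure cactus group]{A matrix proof that the pure cactus group is residually nilpotent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Mostovoy's theorem: the pure cactus group $\Gamma_{n+1}$ is residually nilpotent, and it maps onto $(\Z/2\Z)^{2^n-n(n+1)/2-1}$ with residually torsion-free nilpotent kernel. Both statements are read off from one representation over $\Z[t]$, whose faithfulness comes down to an inequality between integers.
\end{abstract}

\maketitle

\section{Introduction: cactus groups and Mostovoy's theorem.}

Fix $n\geq 1$. For an interval of integers $A=[p,q]$ with $1\leq p<q\leq n$, let $\sigma_A\in S_n$ be the permutation that reverses $A$ and fixes everything else. The \emph{cactus group} $J_n$ has one generator $s_A=s_{p,q}$ for each such interval, subject to $s_A^2=1$ and
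\begin{equation}\label{rel}
s_A s_B = s_{\sigma_A(B)}\, s_A \qquad \text{if } B\subseteq A \text{ or } A\cap B=\emptyset.
\end{equation}
One pictures a word in the generators as a planar braid on $n$ strands: at the letter $s_A$, the strands occupying the positions in $A$ meet and come out in the opposite order. The \emph{pure cactus group} $\Gamma_{n+1}$ consists of the elements killed by the homomorphism $J_n\to S_n$, $s_A\mapsto\sigma_A$.

\medskip

Settling a conjecture from \cite{EHKR}, Mostovoy \cite{Mo} proved that $\Gamma_{n+1}$ is residually nilpotent. He also found an epimorphism
$$\delta:\Gamma_{n+1}\to(\Z/2\Z)^{2^n-n(n+1)/2-1}$$
with residually torsion-free nilpotent kernel. His argument uses three embeddings. The first takes $\Gamma_{n+1}$ into a right-angled Coxeter group $D_n$, and rests on the solution of the word problem in $D_n$; details are given in \cite{BCL,Yu}, and an approach through median graphs in \cite{Ge}. The other two are Magnus expansions in partially commuting variables, one over $\mathbb F_2$ and one over $\Z$. These two can be traded for general theorems on Coxeter and Artin groups, such as \cite[Corollary~5.4]{Hu} and \cite[Proposition~9]{LOS}.

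Here we prove both statements directly from the presentation of $J_n$, with a single embedding. We let $\Gamma_{n+1}$ act by affine maps that depend on a parameter $t$. For $t=2$, if we start from the origin, every letter of a shortest word increases a coordinate; so the action is faithful. Reduction modulo $2$ then gives the first statement (Theorem~\ref{one}), and reduction modulo $t$ gives the second (Theorem~\ref{two}). No normal form, either in a group or in an algebra, and no theorem on Coxeter or Artin groups is needed.

Several ingredients are borrowed, although all are proved below. The labels of Section~\ref{labels} are Mostovoy's chords (compare \cite[Section~2]{BCL}), and the map $\delta$ and the two observations about strands in the proof of Theorem~\ref{two} are also his. The linear parts of our maps form the Tits representation of $D_n$ with a parameter. Yu \cite{Yu} applied it to cactus groups, deducing faithfulness from the embedding in $D_n$ and Tits' theorem; a related deformation appears in \cite{DJS}. Lemma~\ref{faithful}, which replaces both of these inputs, is an elementary relative of the positivity argument for roots \cite[Section~5.4]{Hu} and of the numbers game \cite[Section~4.3]{BB}. The congruence filtration is classical; Marin \cite{Ma} used it in the same way for pure Artin groups.

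\section{The proof}

\subsection{Labels.}\label{labels}
Let $P$ be the set of all subsets of $\{1,\ldots,n\}$ with at least two elements. Two members of $P$ \emph{overlap} if they intersect and neither contains the other. In a word $s_{A_1}\cdots s_{A_d}$, the \emph{label} of the $k$th letter is
$$I_k=\sigma_{A_1}\cdots\sigma_{A_{k-1}}(A_k)\in P.$$
This is the set of strands that meet at this letter, the strands being numbered by their initial positions.

The labels of $s_As_A$ are $A,A$. The two sides of \eqref{rel} have the labels $A,\sigma_A(B)$ and $\sigma_A(B),A$, respectively. So, when a defining relation is applied inside a word, it either inserts or deletes two equal adjacent labels, or interchanges two adjacent labels that do not overlap. The other labels are unaffected, since both sides of a relation define the same permutation.

\begin{lem}\label{short}
In a shortest word for an element of $J_n$, between any two occurrences of a label $I$ there is a label that overlaps $I$.
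\end{lem}
\begin{proof}
Adjacent letters $s_As_B$ have the labels $\pi(A),\pi(B)$, where $\pi$ is the permutation of the initial segment ending with $s_A$. If these labels are equal, then $A=B$ and the letters cancel. If they do not overlap, then neither do $A$ and $B$, so $s_As_B$ is the left or the right side of a relation \eqref{rel}, and the labels can be interchanged. Thus, if the lemma failed, we could move one occurrence of $I$ next to the other and shorten the word.
\end{proof}

\subsection{The representation.}
For $I\in P$ and a vector $x=(x_K)\in\Z[t]^P$, put
$$m_I=1+\sum_{K\text{ overlaps }I}x_K.$$
Let $r_I$ be the affine map of $\Z[t]^P$ that changes only the coordinate $x_I$, by the rule
$$x_I\longmapsto t\,m_I-x_I.$$
Since $m_I$ involves only the coordinates indexed by sets that overlap $I$, we have $r_I^2=1$, and $r_Ir_K=r_Kr_I$ whenever $I$ and $K$ do not overlap. Hence, if $g\in J_n$ is given by a word with the labels $I_1,\ldots,I_d$, the product
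$$\rho(g)=r_{I_1}\cdots r_{I_d}$$
depends only on $g$. Writing a word for an element of $\Gamma_{n+1}$ in front of another word does not alter the labels of the latter. Therefore, viewing affine maps in the usual way as matrices of size $N=|P|+1$, we obtain a homomorphism
$$\rho:\Gamma_{n+1}\to\GL_N(\Z[t]).$$

\begin{lem}\label{faithful}
The homomorphism $\rho$ is injective, even after the substitution $t=2$.
\end{lem}
\begin{proof}
Set $t=2$, so that $r_I$ reflects the number $x_I$ in the point $m_I$. Let $I_1,\ldots,I_d$ be the labels of a shortest word for $g\neq 1$, and apply $r_{I_d},\ldots,r_{I_1}$ in turn, starting from $x=0$. We claim that $x_I<m_I$ each time $r_I$ is about to be applied. Every step then increases a coordinate, and so $\rho(g)$ does not fix $0$.

Assume the claim for all earlier steps. The coordinates have then been non-negative throughout, so each $m_I$ has exceeded all the coordinates that it involves. If $r_I$ has not been applied before, then $x_I=0<m_I$. Otherwise, by Lemma~\ref{short}, some $r_K$ with $K$ overlapping $I$ has been applied since the last $r_I$. That step took $x_K$ from below $m_K$ to above it, leaving
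$$x_I<m_K<x_K.$$
Since then $x_I$ has not changed and $x_K$ has not decreased, so now $x_I<x_K<m_I$.
\end{proof}

\subsection{Congruence subgroups.}
Let $(R,a)$ be either $(\Z,2)$ or $(\Z[t],t)$. For $k\geq1$, let $G_k$ be the kernel of the reduction $\GL_N(R)\to\GL_N(R/a^kR)$.

\begin{lem}\label{cong}
The group $G_1$ is residually nilpotent. For $R=\Z[t]$ it is residually torsion-free nilpotent.
\end{lem}
\begin{proof}
The normal subgroups $G_k$ intersect trivially. Matrices $1+aX$ and $1+a^kY$ commute modulo $a^{k+1}$, so $[G_1,G_k]\subseteq G_{k+1}$ and each $G_1/G_k$ is nilpotent. The map $1+a^kY\mapsto Y\bmod a$ embeds $G_k/G_{k+1}$ in the additive group of matrices over $R/aR$. For $R=\Z[t]$ this group is torsion-free, and hence so is each $G_1/G_k$.
\end{proof}

For $t=2$, every $r_I$ is the identity modulo $2$. Lemmas~\ref{faithful} and~\ref{cong} therefore give

\begin{thm}\label{one}
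For every $n$, the group $\Gamma_{n+1}$ is residually nilpotent.
\end{thm}

\subsection{Reduction modulo $t$.}
For $t=0$, the map $r_I$ just changes the sign of $x_I$. Thus, modulo $t$, the map $\rho(g)$ multiplies each $x_I$ by $(-1)^{\delta_I(g)}$, where $\delta_I(g)\in\Z/2\Z$ is the parity of the number of labels equal to $I$ in a word for $g$. In particular, each $\delta_I$ is a homomorphism on $\Gamma_{n+1}$. Those with $|I|\geq3$, of which there are $2^n-1-n-\binom n2$, are the components of a homomorphism
$$\delta:\Gamma_{n+1}\to(\Z/2\Z)^{2^n-n(n+1)/2-1}.$$

\begin{thm}\label{two}
The homomorphism $\delta$ is onto, and its kernel is residually torsion-free nilpotent.
\end{thm}
\begin{proof}
Let $|I|=k\geq3$. As adjacent transpositions generate $S_n$, there are words $u,v$ in the letters $s_{i,i+1}$ such that the permutation of $u$ takes $[1,k]$ to $I$, and $u\,s_{1,k}\,v\in\Gamma_{n+1}$. In this word $s_{1,k}$ has the label $I$, while all other labels have two elements. So the image of $\delta$ contains every basis vector.

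Two strands $i\neq j$ change their relative order exactly at the letters whose labels contain both of them. For $g\in\Gamma_{n+1}$ they end in their original order, so
$$\sum_{I\supseteq\{i,j\}}\delta_I(g)=0.$$
If $\delta(g)=0$, it follows that all the $\delta_{\{i,j\}}(g)$ vanish too, and $\rho(g)$ is the identity modulo $t$. By Lemma~\ref{faithful}, $\rho$ then embeds $\ker\delta$ in $G_1\subset\GL_N(\Z[t])$, and Lemma~\ref{cong} applies.
\end{proof}

\end{document}
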